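# A short proof of adaptive posterior contraction for covariate-dependent normal mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norets and Pati showed that a normal mixture prior with covariate-dependent weights estimates a β-smooth conditional density at rate $n^{-\beta/(2\beta+d)}(\log n)^t$, without knowledge of β. We give a short, self-contained proof of their theorem, with a smaller exponent $t$. The approximating mixture is written down explicitly on a grid and analysed by Taylor's theorem and Poisson summation. One Lipschitz estimate then gives both the prior mass bound and the entropy bound.

## 1. The theorem and its background

### Setting

Let $d_x,d_y\ge1$ and $d=d_x+d_y$. The covariate space is a unit cube, which we translate to $\mathcal X=[-\frac12,\frac12]^{d_x}$. Write $z=(y,x)\in\mathcal Z=\mathbb R^{d_y}\times\mathcal X$. The observations are i.i.d. with density $f(z)g(x)$, where $f(z)=f(y\mid x)$ is a conditional density and $g$ is bounded.

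Let $\beta>0$, and let $r$ be the largest integer strictly below $\beta$. For some function $L$ and constants $\varepsilon,b,c_0,\tau>0$, assume the following.

- **(F1)** $f\in C^r(\mathcal Z)$, and $|D^kf(z')-D^kf(z)|\le L(z)|z'-z|^{\beta-r}$ whenever $|k|=r$, $z,z'\in\mathcal Z$ and $|z'-z|\le1$.
- **(F2)** The functions $(L/f)^{(2\beta+\varepsilon)/\beta}f$ and $(|D^kf|/f)^{(2\beta+\varepsilon)/|k|}f$, $1\le|k|\le r$, are integrable over $\{f>0\}$.
- **(F3)** $f(z)\le c_0e^{-b|y|^\tau}$ for large $|y|$. By continuity, this holds on all of $\mathcal Z$ after enlarging $c_0$.

Condition (F1) follows from membership in the locally Hölder class $\mathcal C^{\beta,L,\tau_0}$ of [11] used in [7]: restrict to increments of length at most 1 and absorb $e^{\tau_0}$ into $L$. As in [11], increments may have either sign.

Let $\phi_\sigma$ be the $N(0,\sigma^2I)$ density in the dimension of its argument, and write $\mu_j=(\mu_j^y,\mu_j^x)$. The model is

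$$
p(y\mid x)=\frac{\sum_{j=1}^m\alpha_j\phi_\sigma(z-\mu_j)}{\sum_{j=1}^m\alpha_j\phi_\sigma(x-\mu_j^x)}. \tag{1}
$$

The prior $\Pi$ is that of [7]. The pair $(m,\alpha)$, the scale $\sigma$, and all the $\mu_j^x$ and $\mu_j^y$ are independent. All constants below are positive, except that $\tau_1\ge0$.

- **(P1)** $\Pi(m)\propto e^{-a_{10}m(\log m)^{\tau_1}}$ for $m\ge2$. Given $m$, $\alpha$ is Dirichlet$(a/m,\dots,a/m)$.
- **(P2)** $\mu_j^x$ takes values in $\mathcal X$ and has a density bounded away from zero there. The density of $\mu_j^y$ is at least $a_{11}e^{-a_{12}|\mu_j^y|^{\tau_2}}$, and $\Pi(|\mu_j^y|_\infty>s)\le e^{-a_{13}s^{\tau_3}}$ for large $s$.
- **(P3)** $\Pi(\sigma^{-2}\ge s)\le a_1e^{-a_2s^{a_3}}$ for large $s$, and $\Pi(\sigma^{-2}<s)\le a_4s^{a_5}$ for small $s$. For $s>0$ and $0<\xi<1$,
$$\Pi\big(s<\sigma^{-2}<s(1+\xi)\big)\ge a_6s^{a_7}\xi^{a_8}e^{-a_9\sqrt s}.$$

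For conditional densities $p,p'$, define the following integrals over $\mathcal Z$:

$$
d_1(p,p')=\int|p-p'|\,g,\qquad d_h^2(p,p')=\int(\sqrt p-\sqrt{p'})^2g,
$$
$$
K(p,p')=\int pg\log\frac p{p'},\qquad V(p,p')=\int pg\log^2\frac p{p'}.
$$

Recall that $d_1^2/4\le d_h^2\le K$. Covering numbers are denoted by $N(\epsilon,\mathcal F,\rho)$.

### Statement

Put $\nu=\max\{1,\tau_1,\tau_2/\tau\}$ and

$$
t_*=\frac{d/2+d_y/\tau+\nu}{2+d/\beta}.
$$

**Theorem.** *Let $\tilde t>t_*$ and $t>\tilde t+\max\{0,(1-\tau_1)/2\}$. Set*

$$
\tilde\epsilon_n=n^{-\beta/(2\beta+d)}(\log n)^{\tilde t},\qquad \epsilon_n=n^{-\beta/(2\beta+d)}(\log n)^{t}.
$$

*There are sets $\mathcal F_n$ of conditional densities and a constant $c_1$ such that, for $\rho\in\{d_1,d_h\}$, every $c_2>0$ and all large $n$:*

- **(i)** $\Pi\big(p:K(f,p)<\tilde\epsilon_n^2,\ V(f,p)<\tilde\epsilon_n^2\big)\ge e^{-c_2n\tilde\epsilon_n^2}$;
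- **(ii)** $\log N(\epsilon_n,\mathcal F_n,\rho)\le c_1n\epsilon_n^2$;
- **(iii)** $\Pi(\mathcal F_n^c)\le e^{-(c_2+4)n\tilde\epsilon_n^2}$.

The main theorem of Norets and Pati [7, Theorem 2.2] asserts these three conditions with $t_*$ replaced by the strictly larger number

$$
t_0=\frac{d+d/\beta+d/\tau+\nu}{2+d/\beta}.
$$

The passage to the posterior is the same as in [7]. The general contraction theorem [2, Theorem 2.1], applied to the joint densities $pg$, says that if $\tilde\epsilon_n\le\epsilon_n\to0$, $n\tilde\epsilon_n^2\to\infty$ and (i)–(iii) hold, then for some $C_0$,

$$
\Pi\big(\rho(p,f)>C_0\epsilon_n\mid Z_1,\dots,Z_n\big)\to0\quad\text{in probability}.
$$

Thus the posterior contracts at rate $\epsilon_n$ for every $t>t_*+\max\{0,(1-\tau_1)/2\}$.

### Previous proofs

The proof in [7] rests on the approximation theory of Shen, Tokdar and Ghosal [11], which develops ideas from [9, 4, 1]. That theory constructs a signed mixing function, repairs it to a density, truncates it, and discretises it by moment matching. It then builds a partition around the resulting atoms and applies a Dirichlet small-ball lemma from [3]. The entropy bound in [7] is a separate calculation.

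Scricciolo's empirical Bayes variant [10] follows the same route, and I know of no other proof. The recent rates without logarithmic factors in [8] concern a different prior.

Both [7] and [10] apply the results of [11] to $f1_{\mathcal X}$. Those results assume smoothness on all of $\mathbb R^d$, whereas $f1_{\mathcal X}$ jumps at the boundary of the cube. The prior also forbids centres outside the cube. The proof below handles both points explicitly.

### What is new

Besides the smaller exponent, the contribution consists of three simplifications.

1. **An explicit positive mixture.** One formula for weights on a grid replaces the repair, truncation, moment matching and partition steps.
2. **Halving the centres.** A grid that overhangs the cube can be shrunk into it without changing the conditional density. No boundary layer has to be estimated.
3. **One Lipschitz bound.** In logarithmic coordinates, the prior given $m$ is a product measure. Both the Kullback–Leibler neighbourhood and the sieve are then handled by boxes and the same estimate.

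Several ingredients are borrowed. Bias correction, and the removal of points where relative derivatives are large, come from [9, 4, 1, 11]. Gaussian lattice sums are classical in quasi-interpolation [5]. Naulet and Rousseau [6] use a mesh of the same order as ours, with signed weights, in regression. Completing the square in Gaussian mixing weights is standard (see [12, Lemma 1]). The sieve is essentially that of [7]. No result from these papers is used in the proof of (i)–(iii).

**Conventions.** Constants $C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $f$, $g$, the prior and the fixed exponents. They may change from line to line. Section 2 assumes that $\sigma$ is sufficiently small.

## 2. An explicit approximation

### The grid

Set

$$
\ell=\log(1/\sigma),\qquad \delta=\frac{\sigma}{\sqrt{\beta\ell}},\qquad \eta=\sigma^{12\beta+d+8},
$$

and define $R\asymp\ell^{1/\tau}$ by $e^{-bR^\tau}=\eta$. The grid is

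$$
U=\{u\in\delta\mathbb Z^d:\ |u^y|\le R,\ |u^x|_\infty\le\tfrac34\},\qquad |U|\asymp\sigma^{-d}\ell^{\,d/2+d_y/\tau}. \tag{2}
$$

Let $W\sim N(0,\operatorname{diag}(I_{d_y},2I_{d_x}))$, with density $\varphi$. The factor 2 will allow us to halve the centres. For $z\in\mathcal Z$ and $u\in\delta\mathbb Z^d$, write

$$
v=\frac{u-z}{\sigma},\qquad \kappa_u(z)=(\delta/\sigma)^d\varphi(v).
$$

For each fixed multi-index $k$, sums over the whole lattice satisfy, uniformly in $z$,

$$
\sum_u\kappa_u(z)\,v^k=\mathbb EW^k+O(\sigma^\beta). \tag{3}
$$

Indeed, the Fourier transform $\int v^k\varphi(v)e^{-2\pi i\omega\cdot v}dv$ is a polynomial times $e^{-2\pi^2(|\omega^y|^2+2|\omega^x|^2)}$, so it is $O(e^{-|\omega|^2})$. By Poisson summation, the error in (3) is at most $C\sum_{j\in\mathbb Z^d\setminus\{0\}}e^{-\beta\ell|j|^2}\lesssim\sigma^\beta$.

We also have

$$
\sum_u\kappa_u(z)(1+|v|)^\beta\lesssim1,\qquad \sum_{u:\,|v|>\ell}\kappa_u(z)(1+|v|)^\beta\lesssim e^{-\ell^2/8}\le\eta. \tag{4}
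$$

Both bounds hold because $\varphi(v)(1+|v|)^\beta\lesssim e^{-|v|^2/8}e^{-|v|^2/9}$, and Riemann sums of $e^{-|v|^2/9}$ with mesh at most 1 are uniformly bounded.

### The weights

Let $T_z$ be the Taylor polynomial of $f$ of degree $r$ at $z\in\mathcal Z$. We undo Gaussian smoothing of this polynomial by the classical imaginary shift:

$$
S_z(u)=\mathbb E\,T_z(u+i\sigma W)=\sum_{|k|\le r}\frac{\sigma^{|k|}D^kf(z)}{k!}\,\mathbb E(v+iW)^k. \tag{5}
$$

This is real because $W$ is symmetric. Let $W'$ be an independent copy of $W$. The coordinates of $W'+iW$ are independent and rotation invariant in $\mathbb C$, so $\mathbb E(W'+iW)^k=0$ for $k\ne0$. Hence

$$
\mathbb E\,S_z(z+\sigma W')=f(z). \tag{6}
$$

Let $\bar u$ be the point of $\mathcal Z$ nearest to $u$, and put $h(u)=S_{\bar u}(u)$. For example, $h(u)=f(u)$ when $u\in\mathcal Z$ and $\beta\le2$. We keep this weight if it is neither too small nor too large:

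$$
w(u)=\begin{cases}h(u)&\text{if }\eta\le h(u)\le2f(z')\text{ for all }z'\in\mathcal Z\text{ with }|z'-\bar u|\le\sigma\ell,\\ \eta&\text{otherwise.}\end{cases} \tag{7}
$$

Thus $\eta\le w(u)\le C$. Our approximation to $f$ is the conditional density $p^*$ given by

$$
q(z)=\sum_{u\in U}w(u)\kappa_u(z),\qquad p^*(y\mid x)=\frac{q(y,x)}{\int q(y',x)\,dy'}.
$$

### The error

On $\{f>0\}$, let $\Lambda(z)$ be the smallest number $\Lambda\ge1$ such that

$$
L(z)\le\Lambda^\beta f(z),\qquad |D^kf(z)|\le\Lambda^{|k|}f(z)\quad(1\le|k|\le r). \tag{8}
$$

Condition (F2) says that $\int\Lambda^{2\beta+\varepsilon}f<\infty$. Define

$$
G=\{z\in\mathcal Z:\ f(z)\ge\sqrt\eta,\ \ \sigma\Lambda(z)\le\ell^{-2}\},\qquad G^c=\mathcal Z\setminus G.
$$

By Markov's inequality and (F3),

$$
\int_{G^c}f\le\eta^{1/4}\int\sqrt f+(\sigma\ell^2)^{2\beta+\varepsilon}\int\Lambda^{2\beta+\varepsilon}f\lesssim\sigma^{2\beta}\ell^{-2}. \tag{9}
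$$

**Lemma 1.**

- (a) $\int(q-3f)_+\,dy\lesssim\sigma^{2\beta}$, *uniformly in* $x\in\mathcal X$.
- (b) $|q-f|\lesssim(\sigma\Lambda)^\beta f$ *on* $G$.

*Proof.* Fix $z\in\mathcal Z$. Call a lattice point $u$ *near* if $|v|\le\ell$, and *far* otherwise. Since $\mathcal Z$ is convex, both $|\bar u-z|$ and $|u-\bar u|$ are at most $\sigma|v|$.

(a) For near $u$, taking $z'=z$ in (7) gives $w(u)\le2f(z)+\eta$. By (3), $\sum_u\kappa_u(z)\le3/2$. Therefore

$$
q(z)-3f(z)\le\sum_{u\in U}\big(\eta+C1_{\{|v|>\ell\}}\big)\kappa_u(z)\lesssim\eta\sum_{u\in U}e^{-|v|^2/8}.
$$

The integral of the right side over $y$ is $O(\eta|U|)=O(\sigma^{2\beta})$.

(b) Let $z\in G$ and let $u$ be near. Taylor's theorem and (F1) give

$$
|D^k(f-T_z)(z')|\lesssim L(z)|z'-z|^{\beta-|k|}\qquad(|k|\le r,\ z'\in\mathcal Z,\ |z'-z|\le1). \tag{10}
$$

Expanding the polynomial $T_{\bar u}-T_z$ about $\bar u$, we obtain

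$$
|h(u)-S_z(u)|\le\sum_{|k|\le r}|D^k(f-T_z)(\bar u)|\;\mathbb E|u-\bar u+i\sigma W|^{|k|}\lesssim L(z)\sigma^\beta(1+|v|)^\beta. \tag{11}
$$

We next check that $u$ appears in $q$ with weight $h(u)$. On $G$ we have $\sigma\ell\Lambda(z)\le1/\ell$, which tends to zero with $\sigma$. Thus (5), (8) and (11) give $h(u)=(1+o(1))f(z)$. Likewise, (8) and (10) give $f(z')=(1+o(1))f(z)$ for $z'\in\mathcal Z$ with $|z'-z|\le2\sigma\ell$. Both estimates are uniform. Since $f(z)\ge\sqrt\eta$, the test in (7) is passed and $w(u)=h(u)$. Moreover, $f(z)\ge\sqrt\eta$ and (F3) imply $|y|^\tau\le R^\tau/2+C$. As $|u-z|\le\sigma\ell$, it follows that $u\in U$.

Consequently,

$$
\begin{aligned}
q(z)-f(z)={}&\Big[\sum_u\kappa_u(z)S_z(u)-f(z)\Big]+\sum_{u\text{ near}}\kappa_u(z)\big[h(u)-S_z(u)\big]\\
&+\sum_{u\text{ far}}\kappa_u(z)\big[w(u)1_U(u)-S_z(u)\big].
\end{aligned}
$$

By (5) and (8), $S_z(u)$ is a polynomial in $v$ of degree at most $r$ with coefficients $O(f(z))$. So the first term is $O(\sigma^\beta f(z))$, by (3) and (6). The second is $O(\sigma^\beta L(z))$, by (11) and (4). The third is $O(\eta)$, by (4). Finally, $L\le\Lambda^\beta f$ and $\eta\le\sqrt\eta\,f\le\sigma^\beta f$ on $G$. ∎

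**Lemma 2.** $K(f,p^*)+V(f,p^*)\lesssim\sigma^{2\beta}$.

*Proof.* Lemma 1, (F2) and (9) give

$$
\int_{\mathcal Z}(\sqrt f-\sqrt q)^2\le\int_G\frac{(q-f)^2}{f}+\int_{G^c}\big(4f+(q-3f)_+\big)\lesssim\sigma^{2\beta}.
$$

For fixed $x$, $\sqrt f$ is a unit vector in $L^2(dy)$, and $\sqrt{p^*}$ is the unit vector nearest to $\sqrt q$. Hence $\|\sqrt f-\sqrt{p^*}\|\le2\|\sqrt f-\sqrt q\|$, and so $\int_{\mathcal Z}(\sqrt f-\sqrt{p^*})^2\lesssim\sigma^{2\beta}$.

Lemma 1(a) gives $\int q\,dy\le4$, so $p^*\ge q/4$. Lemma 1(b) then gives $f\le8p^*$ on $G$. For $s\ge0$,

$$
s\log s-s+1+s\log^2s\le C(\sqrt s-1)^2+2s\log^2s\;1_{\{s>8\}}.
$$

This is immediate for $s>8$. On $[0,8]$ it holds because the left side divided by $(\sqrt s-1)^2$ extends to a continuous function. Put $s=f/p^*$, multiply by $p^*g$ and integrate. Since $g$ is bounded,

$$
K(f,p^*)+V(f,p^*)\lesssim\sigma^{2\beta}+\int_{G^c}f\,\log_+^2(4f/q).
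$$

To bound $q$ from below, keep a single term and use $w\ge\eta$. If $|y|\le R$, rounding each coordinate of $z$ towards zero gives $u\in U$ with $|u-z|\le\sqrt d\,\delta$, so $\log_+(4f/q)\lesssim\ell$. If $|y|>R$, the term $u=0$ gives $\log_+(4f/q)\lesssim|y|^2/\sigma^2$. By (9) and (F3), the last integral is therefore at most a constant times

$$
\ell^2\int_{G^c}f+\sigma^{-4}\int_{|y|>R}|y|^4f\lesssim\sigma^{2\beta}+\sigma^{-4}\sqrt\eta\lesssim\sigma^{2\beta}.\qquad∎
$$

## 3. Proof of the theorem

### Logarithmic coordinates

A Dirichlet vector is a normalised vector of independent gamma variables, and the normalisation cancels in (1). We may therefore replace $\alpha_j$ by $e^{\lambda_j}$, where, given $m$, the $e^{\lambda_j}$ are independent Gamma$(a/m,1)$ variables. The density of $\lambda_j$ is

$$
\frac{a/m}{\Gamma(1+a/m)}\exp\Big(\frac{a\lambda}m-e^\lambda\Big),\qquad\text{where }\Gamma(1+a/m)\asymp1. \tag{12}
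$$

Write $p_\theta$ for (1), with

$$
\theta=(\lambda_1,\dots,\lambda_m,\mu_1,\dots,\mu_m,\log\sigma)\in\mathbb R^{(d+1)m+1}.
$$

**Lemma 3.** *Suppose $\theta$ and $\theta'$ have the same $m$, and $|\theta-\theta'|_\infty\le\xi\le1$. Let $\sigma>0$ and $M=\max_j|\mu_j|$ refer to $\theta$. Then on $\mathcal Z$,*

$$
|\log p_\theta-\log p_{\theta'}|\lesssim\xi\Big(1+\frac{1+M^2+|y|^2}{\sigma^2}\Big).
$$

*Proof.* Call the expression in parentheses $B$. Up to an additive constant, the logarithm of the $j$th term in the numerator of (1) is

$$
\lambda_j-d\log\sigma-\frac{|z-\mu_j|^2}{2\sigma^2}.
$$

It depends on $d+2$ coordinates of $\theta$, and its partial derivatives are $O(B)$ along the segment from $\theta$ to $\theta'$. So each term changes by a factor between $e^{-C\xi B}$ and $e^{C\xi B}$, and hence so does their sum. The same argument applies to the denominator. ∎

### Proof of (i)

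Take $\sigma$ small and $m=|U|$. We first write $p^*$ in the form (1). The identity

$$
\frac{|x-u^x|^2}4=\frac{|x-u^x/2|^2}2+\frac{|u^x|^2}8-\frac{|x|^2}4
$$

shows that $q(z)$ equals a positive function of $x$ times $\sum_{u\in U}e^{\lambda_u}\phi_\sigma(z-\mu_u)$, where

$$
\mu_u=(u^y,\,u^x/2),\qquad \lambda_u=\log w(u)-\frac{|u^x|^2}{8\sigma^2}.
$$

The function of $x$ cancels on normalising in $y$. Hence $p^*=p_{\theta^*}$ for these parameters, which satisfy

$$
|\mu_u^x|_\infty\le\tfrac38,\qquad|\mu_u^y|\le R,\qquad-C\sigma^{-2}\le\lambda_u\le C.
$$

In particular, all the $\mu_u^x$ lie well inside $\mathcal X$.

Consider the box $|\theta-\theta^*|_\infty\le\xi$, with $\xi=\sigma^{2\beta+3}$. On this box, Lemma 3 gives $|\log(p^*/p_\theta)|\lesssim\sigma^{2\beta}(1+|y|^2)$. By Lemma 2 and (F3), there is a constant $A$ such that throughout the box

$$
K(f,p_\theta)<A^2\sigma^{2\beta},\qquad V(f,p_\theta)<A^2\sigma^{2\beta}.
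$$

The prior probability of this $m$ and this box is a product of the following factors. In estimating them we use $\log m\asymp\ell$.

- By (P1), $\Pi(m)\ge e^{-Cm\ell^{\tau_1}}$.
- Since $d\ge2$, (2) gives $m\ge\sigma^{-2}$. So the exponent in (12) is bounded on the box, and each $\lambda_u$ contributes at least $\xi/(Cm)\ge e^{-C\ell}$.
- By (P2), each $\mu_u$ contributes at least $C^{-1}\xi^de^{-a_{12}(R+1)^{\tau_2}}\ge e^{-C\ell^\nu}$.
- By (P3) with $s=\sigma^{-2}$, the scale contributes at least $e^{-C/\sigma}\ge e^{-Cm}$.

The product is at least $e^{-Cm\ell^\nu}$. Now choose $\sigma=(\tilde\epsilon_n/A)^{1/\beta}$. Then $\ell\asymp\log n$, and (2) gives

$$
\frac{m\ell^\nu}{n\tilde\epsilon_n^2}\asymp\frac{(\log n)^{d/2+d_y/\tau+\nu}}{n\tilde\epsilon_n^{\,2+d/\beta}}=(\log n)^{(2+d/\beta)(t_*-\tilde t)}\to0.
$$

This proves (i) for every $c_2>0$.

### Proof of (ii)

Let $H=\lfloor n\epsilon_n^2/\log n\rfloor$. For large $n$, we have $H\le n$ and $\log H\asymp\log n$. Let $\mathcal F_n$ consist of all $p_\theta$ with $m\le H$ and

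$$
|\lambda_j|\le n^2,\qquad|\mu_j^y|_\infty\le n^{1/\tau_3},\qquad\mu_j^x\in\mathcal X,\qquad e^{-n}\le\sigma^{-2}\le n^{1/a_3}.
$$

For each $m$, these conditions define a box in $\theta$ whose sides have length at most $n^C$.

We have $\int|y|^2p_\theta\,dy\le M^2+d_y\sigma^2$. So Lemma 3 gives a constant $C_1$ such that, for $\theta,\theta'$ in the same box with $|\theta-\theta'|_\infty\le\xi\le1$,

$$
\tfrac14d_1^2(p_\theta,p_{\theta'})\le d_h^2(p_\theta,p_{\theta'})\le K(p_\theta,p_{\theta'})\le n^{C_1}\xi.
$$

Grids of mesh $n^{-C_1-2}$ in these boxes thus form a $(2/n)$-net of $\mathcal F_n$ in both metrics. There are at most $H$ boxes, each of dimension at most $(d+1)H+1$. Since $2/n<\epsilon_n$ for large $n$,

$$
\log N(\epsilon_n,\mathcal F_n,\rho)\lesssim H\log n\le n\epsilon_n^2.
$$

### Proof of (iii)

For $m\le H\le n$, (12) and Markov's inequality give, respectively,

$$
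\Pi(\lambda_j<-n^2\mid m)\lesssim e^{-an^2/m}\le e^{-an},\qquad\Pi(\lambda_j>n^2\mid m)\le ae^{-n^2}.
$$

Combine these with (P1)–(P3) and a union bound. For some $c>0$,

$$
\Pi(\mathcal F_n^c)\lesssim e^{-a_{10}H(\log H)^{\tau_1}}+ne^{-cn}.
$$

Finally, $n\tilde\epsilon_n^2=o(n)$ and

$$
\frac{H(\log H)^{\tau_1}}{n\tilde\epsilon_n^2}\asymp(\log n)^{2(t-\tilde t)+\tau_1-1}\to\infty.
$$

This proves (iii) for every $c_2>0$ and completes the proof of the theorem. ∎

## References

1. R. de Jonge and J. H. van Zanten. Adaptive nonparametric Bayesian inference using location-scale mixture priors. *Ann. Statist.* 38 (2010), 3300–3320.
2. S. Ghosal and A. W. van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29 (2001), 1233–1263.
3. S. Ghosal and A. W. van der Vaart. Posterior convergence rates of Dirichlet mixtures at smooth densities. *Ann. Statist.* 35 (2007), 697–723.
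4. W. Kruijer, J. Rousseau and A. W. van der Vaart. Adaptive Bayesian density estimation with location-scale mixtures. *Electron. J. Stat.* 4 (2010), 1225–1257.
5. V. Maz'ya and G. Schmidt. *Approximate Approximations.* Mathematical Surveys and Monographs 141, AMS, 2007.
6. Z. Naulet and J. Rousseau. Tails assumptions and posterior concentration rates for mixtures of Gaussians. arXiv:1608.06536 (2016).
7. A. Norets and D. Pati. Adaptive Bayesian estimation of conditional densities. *Econometric Theory* 33 (2017), 980–1012. Numbering and comments refer to arXiv:1408.5355.
8. A. Norets and M. Stenborg Petterson. Adaptive Bayesian estimation of conditional densities based on orthogonal polynomials. arXiv:2610.39177 (2026).
9. J. Rousseau. Rates of convergence for the posterior distributions of mixtures of Betas and adaptive nonparametric estimation of the density. *Ann. Statist.* 38 (2010), 146–180.
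10. C. Scricciolo. Empirical Bayes conditional density estimation. arXiv:1501.01847 (2015).
11. W. Shen, S. T. Tokdar and S. Ghosal. Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. *Biometrika* 100 (2013), 623–640.
12. H. D. Nguyen, T. Nguyen, F. Chamroukhi and G. McLachlan. Approximations of conditional probability density functions in Lebesgue spaces via mixture of experts models. arXiv:2012.02385 (2020).
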